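\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\res}{res}
\newcommand{\eps}{\varepsilon}\newcommand{\A}{\mathbb A}\newcommand{\Nm}{\mathrm N}
\newcommand{\fo}{\mathfrak o}\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\ff}{\mathfrak f}\newcommand{\fe}{\mathfrak e}
\newcommand{\lle}{\preccurlyeq}\newcommand{\gge}{\succcurlyeq}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{The Weyl bound for quadratic twists, uniformly in the form and the field}
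\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $F$ be a number field of discriminant $\pm D$, let $\sigma$ be an automorphic representation of $\PGL_2$ over $F$, and let $\chi$ be a quadratic character. Nelson proved that $L(\sigma\otimes\chi,1/2)\ll_{F,\sigma}C(\chi)^{1/3+\eps}$. We retain this exponent while $F$ and $\sigma$ vary, with constants that depend only on the degree of $F$. For bounded $C(\sigma)$ we obtain the convexity exponent in $D$. For fixed $F$ we obtain the exponent $5/18$ in $C(\sigma)$, which improves a bound of Petrow--Young already over $\mathbb Q$. Given a zero-free half-plane for $\zeta_F$, which recent preprints supply for every number field, we prove the bound $D^{1/2-\delta}C(\sigma)^{5/18+\eps}C(\chi)^{1/3+\eps}$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview and motivation}
Let $F$ be a number field of degree $n$, with adele ring $\A$ and discriminant of absolute value $D$. Let $\sigma$ be a cuspidal or unitary Eisenstein representation of $\PGL_2(\A)$, and let $\chi$ be a quadratic character of $\A^\times/F^\times$. Extending work of Conrey--Iwaniec \cite{CI}, Nelson \cite[Thm 1.1]{N} proved
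\begin{equation}\label{nelson}
L(\sigma\otimes\chi,1/2)\ll_{F,\eps}C(\sigma)^{O(1)}C(\chi)^{1/3+\eps}.
\end{equation}
Here $C(\cdot)$ is the product of the local analytic conductors and does not include the discriminant. Neither the power of $C(\sigma)$ nor the dependence on $F$ is specified. For comparison, the convexity bound is essentially $D^{1/2}C(\sigma)^{1/4}C(\chi)^{1/2}$. We keep the Weyl exponent in $\chi$ and let all three parameters vary.

\begin{theorem}\label{thm1}
For all $F,\sigma,\chi$ as above,
\[
L(\sigma\otimes\chi,1/2)\ll_{n,\eps}
D^{1/2+\eps}\,C(\sigma)^{5/18+\eps}\,C(\chi)^{1/3+\eps}\,\min(D^2,C(\sigma))^{1/18}.
\]
\end{theorem}

For a fixed field the bound is $C(\sigma)^{5/18+\eps}C(\chi)^{1/3+\eps}$, with no condition on the ramification of $\sigma$. Over $\mathbb Q$, for holomorphic $\sigma$ of fixed weight and squarefree level, Petrow--Young \cite{PY1} obtained $1/3$ in place of $5/18$. We know of no smaller exponent in that case that is compatible with the Weyl exponent in $\chi$. For bounded $C(\sigma)$ and varying $F$, Theorem \ref{thm1} saves the full factor $C(\chi)^{1/6}$ over convexity.

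The last factor in Theorem \ref{thm1} reflects the possibility that $F$ has few ideals of small norm. This is ruled out if, for some fixed $\beta_0<1$,
\begin{equation}\label{ZF}
\zeta_F(s)\neq0\quad\text{for }\operatorname{Re}(s)>\beta_0 .
\end{equation}
We can then also pass the convexity exponent in $D$.

\begin{theorem}\label{thm2}
There is $\delta=\delta(n)>0$ such that, if $F$ satisfies \eqref{ZF}, then
\[
L(\sigma\otimes\chi,1/2)\ll_{n,\beta_0,\eps}
D^{1/2-\delta}\,C(\sigma)^{5/18+\eps}\,C(\chi)^{1/3+\eps}.
\]
\end{theorem}

Following OpenAI \cite{OA}, the preprints of Cureton--Thorner \cite{CT} and Liu \cite[Main theorem]{Liu} prove \eqref{ZF} for \emph{every} number field, with $\beta_0=31/32$ and with a value below $7/8$, respectively. Granting either result, Theorem \ref{thm2} holds for all $F$. We display \eqref{ZF} as a hypothesis so that none of our proofs depends on those preprints.

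Along the way we obtain a uniform version of the squarefree case of Nelson's bound for Hecke characters.

\begin{theorem}\label{thm3}
Let $\eta$ be a unitary character of $\A^\times/F^\times$. Write $C(\eta)=qr$, where $q$ is the norm of the product of the primes that divide its conductor exactly once. Then
\[
L(\eta,1/2)\ll_{n,\eps}D^{1/4+\eps}q^{1/6+\eps}r^{1/3+\eps}.
\]
If \eqref{ZF} holds, then $1/4$ may be replaced by $5/21$, with a constant depending also on $\beta_0$.
\end{theorem}

\subsection{The strategy}
We amplify a cubic moment. Let $\fq$ be the conductor of $\chi$, of norm $q$, and let $R=C(\sigma)$. For a family of about $D^{3/2}qR$ representations containing $\sigma\otimes\chi$, a Motohashi-type identity gives roughly
\[
\sum_\pi L(\pi,1/2)^3\lambda_\pi(\fl)\ll\frac{1}{\sqrt{\Nm\fl}}\Big(D^{3/2}qR+DR^{1/2}\int_{\omega\bmod\fq\fl}|L(\omega,1/2)|^4\,d\omega\Big).
\]
The expected size of the integral is $q\Nm\fl$. The bound $D^{1/2}q\Nm\fl$ suffices for Theorem \ref{thm1}.

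To go further, we prove a large sieve inequality that is uniform in $F$. It shows that the loss $D^{1/2}$ cannot occur for many $\fl$ at once. This makes a dense amplifier effective in the $D$-aspect, and gives the second part of Theorem \ref{thm3}. For cusp forms only a sparse amplifier is available, so we need to save a power of $D$ for each individual modulus. For small moduli we deduce this from Theorem \ref{thm3} and the geometry of numbers. For large moduli we read the Motohashi identity backwards.

\subsection{Further remarks}
The identity goes back to Motohashi \cite{Mo}, and a version twisted by Hecke eigenvalues is due to Petrow \cite{P}. The formulation by Schwartz functions on $2\times2$ matrices is that of Wu \cite{Wu}; see also \cite{BFW}. We prove the version we need, in order to follow every power of $D$.

Michel--Venkatesh \cite{MV} prove subconvex bounds with unspecified polynomial dependence on $D$. Amplification in the discriminant aspect, given enough small ideals, appears for class group characters of quadratic extensions in \cite{DFI,Ya}. For $\eta$ of finite order, the half-plane of \cite{Liu} directly yields $L(\eta,1/2)\ll(DC(\eta))^{3/16+\eps}$, which is stronger than Theorem \ref{thm3} in $D$ and weaker in $q$.

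We do not reach the Weyl bound in the full conductor $D^2C(\sigma\otimes\chi)$, and $5/18$ is still larger than the convexity exponent $1/4$. The gap between these two exponents comes from the lack of a lower bound for Hecke eigenvalues at small primes. For fixed fields and special local types of $\sigma$, better exponents are known \cite{Yo,PY2,WX}.

\subsection{Organization of this paper}
Section \ref{s2} states the basic identity and Section \ref{s3} estimates its local weights. Section \ref{s4} contains the large sieve. Theorems \ref{thm1} and \ref{thm3} are proved in Section \ref{s5}, and Theorem \ref{thm2} in Section \ref{s6}. The identity is proved in Section \ref{s7}.

\subsection{General notation and conventions}
Unless stated otherwise, implied constants depend only on $n$, $\eps$, any subscripts, and $\beta_0$ when \eqref{ZF} is assumed. Exponents written $O(1)$ are independent of $\eps$. We write $X\lle Y$ for $X\ll\Pi^\eps Y$, where $\Pi$ is the product of $D$ and the norms, conductors and lengths under discussion. The normalized absolute value is $|\cdot|$, and $\|\cdot\|$ is the usual one on $\mathbb R$ or $\mathbb C$.

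Put $G=\PGL_2$ and
\[
a(y)=\sm y001,\quad n(b)=\sm1b01,\quad n'(c)=\sm10c1,\quad \mathsf w=\sm0{-1}10 .
\]
At finite places, $\fo_v$, $\fo_v^\times$ and $K_v=G(\fo_v)$ have volume one. Archimedean Haar measures are fixed once and for all. Thus $\vol(\A/F)\asymp D^{1/2}$. The measure on $[A]=\A^\times/F^\times$ pushes forward under $|\cdot|$ to $\mathcal V\,dt/t$, where $\mathcal V\asymp D^{1/2}\zeta_F^*(1)$ and $\zeta_F^*(1)$ is the residue. The dual measure $d\omega$ on unitary characters equals $dt/(2\pi\mathcal V)$ on each line $\omega_0|\cdot|^{it}$. We write $\ff(\omega)$ for the conductor ideal and $C_\infty(\omega)$ for the archimedean analytic conductor.

Let $\psi$ be the standard character of $\A/F$ and $\partial$ a finite idele generating the different. Then $\psi^0(x)=\psi(x/\partial)$ is unramified at all finite places. Whittaker models are taken with respect to $\psi^0$.

We use the following known facts. All are uniform over fields of degree $n$.
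\begin{enumerate}
\item Local components of cuspidal representations are $7/64$-tempered \cite{BB}. All local representations below are generic, unitary and $7/64$-tempered.
\item We have $L(\pi,1/2)\geq0$ for cuspidal $\pi$ on $G$ \cite{Guo}. The local factors at $1/2$ are positive.
\item We have $D^{-\eps}\ll\zeta_F^*(1)\ll D^\eps$ (Brauer--Siegel, so our constants are ineffective) and $L(\ad\pi,1)\lle1$ (see \cite{Li}). We also use the convexity bound for Hecke $L$-functions, the divisor bound, and the bound $O(x^{1+\eps})$ for the number of ideals of norm at most $x$.
\item Let $j\in\{1,2\}$, let $\omega$ be unitary and not of the form $|\cdot|^{it}$, and let $X\geq(DC(\omega))^{j/2+\eps}$. The approximate functional equation \cite[\S5.2]{IK} gives
\begin{equation}\label{AFE}
|L(\omega,1/2)|^j\lle\sum_{\substack{1/2\leq N\leq X\\ \text{dyadic}}}N^{-1/2}\int_{\mathbb R}|P_{N,t}(\omega)|e^{-|t|}\,dt .
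\end{equation}
Each $P_{N,t}$ has the form
\begin{equation}\label{poly}
P(\omega)=\sum_{N<\Nm\fn\leq2N}b(\fn)\omega(\fn),\qquad|b(\fn)|\leq1,
\end{equation}
with coefficients independent of $\omega$. Here $\omega(\fn)=0$ unless $\fn$ is prime to $\ff(\omega)$.
\end{enumerate}

\section{Local weights and the basic identity}\label{s2}

For a representation $\pi$ of $G(F_v)$ in its Whittaker model, put
\[
\ell(W)=\int W(a(y))\,d^\times y,\qquad\|W\|^2=\int|W(a(y))|^2\,d^\times y .
\]
To $\Psi_v\in C_c^\infty(\GL_2(F_v))$ and $u\in\mathbb C$ we attach
\begin{equation}\label{fh}
f_{v,u}(g)=\int\Psi_v(zg)|\det zg|^{2u}\,d^\times z,\qquad
h_{v,u}(\pi)=\sum_W\ell(\pi(f_{v,u})W)\overline{\ell(W)},
\end{equation}
where $W$ runs over an orthonormal basis. We omit $u$ when $u=1/2$. If $f_v=\phi*\phi^*$, then $h_v(\pi)=\sum_W|\ell(\pi(\phi)W)|^2\geq0$.

The \emph{dual weight} $\tilde h_v(\omega)$ of a Schwartz function $\Psi_v$ on $M_2(F_v)$ is the fourfold Tate integral
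\begin{equation}\label{tate}
\int\Psi_v\sm abcd\,\omega\Big(\frac{bc}{ad}\Big)|abcd|^{1/2}\,d^\times a\,d^\times b\,d^\times c\,d^\times d,
\end{equation}
continued meromorphically in $\omega$, and divided by $L_v(\omega,1/2)^2L_v(\omega^{-1},1/2)^2$ if $v$ is finite.

Let $S$ be a finite set of places containing the archimedean ones. Choose $\Psi_v\in C_c^\infty(\GL_2(F_v))$ for $v\in S$, and put $h=\prod_Sh_v$ and $\tilde h=\prod_S\tilde h_v$. We also allow \emph{data of the second kind}, in which each archimedean $\Psi_v$ is instead a smooth function on $M_2(F_v)$ supported where all four entries are within $1/2$ of $1$. In that case $h_v$ is defined in Lemma \ref{crude}.

For a prime $\fp\notin S$ of norm $p$ and $j\geq0$, let $H_{\fp,j}$ be the dual weight of
\[
\Psi_{\fp,j}=\sum_{i=0}^jp^{i-j/2}\,1\{X\in M_2(\fo_\fp):\det X\in\fp^i\}.
\]
For $\fl$ prime to $S$, put $H_\fl=\prod_{\fp\notin S}H_{\fp,v_\fp(\fl)}$.

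Finally choose an auxiliary prime $\fp_0\notin S$, whose role is to remove degenerate terms. Since $L_\fp(\pi,1/2)^{-1}=1-\lambda_\pi(\fp)p^{-1/2}+p^{-1}$, the Hecke relations give
\begin{equation}\label{cj}
L_{\fp_0}(\pi,1/2)^{-6}=\sum_{j=0}^6c_j\lambda_\pi(\fp_0^j),\qquad c_j\ll\Nm\fp_0^{-j/2}.
\end{equation}
The left side is positive and $\asymp1$. Hence so is its Sato--Tate average $c_0$.

\begin{proposition}[The basic identity]\label{basic}
There is a positive measure $d\pi$, depending only on $F$ and $S$, on the cuspidal and unitary Eisenstein representations unramified outside $S$, with the following properties.

Up to factors $e^{O(\#S)}$, it gives a cuspidal $\pi$ the mass $1/L(\ad\pi,1)$. Up to such factors, on the line of Eisenstein representations $\mathcal I(\eta|\cdot|^{it})$ it equals $\zeta_F^*(1)^{-1}|L(\eta^2,1+2it)|^{-2}\,dt$.

For $\fl$ prime to $S$ and $\fp_0$, put
\begin{align*}
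M(\fl)&=\int L^{(S)}(\pi,1/2)^3L_{\fp_0}(\pi,1/2)^{-6}\lambda_\pi(\fl)h(\pi)\,d\pi,\\
Z(\omega)&=L(\omega,1/2)^2L(\omega^{-1},1/2)^2\,\tilde h(\omega)\sum_{j=0}^6c_jH_{\fl\fp_0^j}(\omega).
\end{align*}
Then
\begin{equation}\label{identity}
D^{-1}M(\fl)=\int Z(\omega)\,d\omega+\mathcal V^{-1}\Big(\res_{z=1/2}-\res_{z=-1/2}\Big)Z(|\cdot|^z).
\end{equation}
\end{proposition}

We estimate the residues by integrating over the circles $|z\mp1/2|=\eps$, which we call \emph{the circles}. By the convexity bound,
\begin{equation}\label{circles}
\mathcal V^{-1}\zeta_F(1/2+z)^2\zeta_F(1/2-z)^2\lle D^{1/2}\quad\text{on the circles.}
\end{equation}

\section{Local estimates}\label{s3}

At a finite place we write $p=\Nm\fp$, $\varpi$ for a uniformizer and $c(\cdot)$ for the conductor exponent. For unramified $\omega$ put $X_\pm=\omega(\varpi)^{\pm1}p^{-1/2}$.

\subsection{Hecke operators}
\begin{lemma}\label{hecke}
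The weight $H_{\fp,j}(\omega)$ vanishes unless $c(\omega)\leq j$. For such $\omega$ it equals $1$ if $j=0$. If $\omega$ is unitary and $c(\omega)\leq j$, then $H_{\fp,j}(\omega)$ is positive and
\[
p^{-j/2}\ll H_{\fp,j}(\omega)\ll(j+1)^4p^{-j/2}.
\]
On the circles it is $\ll(j+1)^4p^{-j/2+2\eps}$.
\end{lemma}
\begin{proof}
Consider \eqref{tate} for the condition $\det X\in\fp^i$, and put $x=ad$, $y=bc$. The measure becomes $(v(x)+1)(v(y)+1)\,d^\times x\,d^\times y$. Either $v(x)=v(y)=k<i$ and $y/x\in1+\fp^{i-k}$, or $x,y\in\fp^i$. The integral is therefore
\[
p^{-i}\Big(\frac1{1-1/p}\sum_{0\leq k<i}(k+1)^21_{c(\omega)\leq i-k}
+1_{c(\omega)=0}\prod_\pm\frac{i+1-iX_\pm}{(1-X_\pm)^2}\Big).
\]
This gives the vanishing and the upper bounds. For unitary $\omega$ all terms are nonnegative, and the term $i=j$, $k=0$ gives the lower bound when $j\geq1$.
\end{proof}

\subsection{Long families}
\begin{lemma}\label{long}
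Let $C\geq1$ if $v$ is archimedean, and $C=p^e$ with $e\geq1$ if $v$ is finite. There is $\Psi_v\in C_c^\infty(\GL_2(F_v))$ such that $h_v\geq0$, and $h_v(\pi)\gg1$ whenever $C(\pi)\leq C$. On the circles, $\tilde h_v\ll C^{1+\eps}$. For unitary $\omega$,
\[
\tilde h_v(\omega)\ll C^{1/2}1_{c(\omega)=0}\quad(v<\infty),\qquad
\tilde h_v(\omega)\ll_kC^{1/2}C(\omega)^{-k}\quad(v\mid\infty).
\]
\end{lemma}
\begin{proof}
For finite $v$ take $\Psi_v=C(1+1/p)1_{K_0(\fp^e)}$. Then $\pi(f_v)$ is the projection onto the $K_0(\fp^e)$-fixed vectors. The newvector with $W(1)=1$ has $\ell(W)=L(\pi,1/2)\gg1$ and $\|W\|\ll1$. The dual weight vanishes for ramified $\omega$ and equals $C(1+1/p)X_+^e(1-X_-)^2$ otherwise.

For archimedean $v$ we use analytic newvectors, as in \cite[Appendix B]{N}. Define $\varrho>0$ by $|\varrho|=1/C$. Let $y\mapsto W(a(y))$ range over a bounded subset of $C_c^\infty(F_v^\times)$. For unitary $\mu$, the Mellin transform of $\mathsf wW$ at $\mu|\cdot|^s$ is that of $W$ at $\mu^{-1}|\cdot|^{-s}$ times a $\gamma$-factor. By Stirling's formula this factor is $\ll(C\cdot C(\mu|\cdot|^{s})^2)^{\operatorname{Re}s}$ for $0\leq\operatorname{Re}s\leq2$. Mellin inversion gives
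\[
\mathsf wW(a(y))\ll\min(1,C/|y|)^2 .
\]
The functional equation also gives $|\ell\circ\mathsf w|=|\ell|$. As $\mathsf wn'(c)=n(-c)\mathsf w$, we obtain
\[
|\ell(n'(\varrho c)W)-\ell(W)|=\Big|\int(\psi(-\varrho cy)-1)\,\mathsf wW(a(y))\,d^\times y\Big|\ll\|c\|.
\]

Let $W_0$ be given in the Kirillov model by a fixed bump function with $\ell(W_0)=1$. Applying the last estimate to $W=n(b)W_0$, we get $|\ell(a(y)n'(\varrho c)n(b)W_0)-1|\leq1/2$ for $(y,c,b)$ in a fixed small neighborhood of $(1,0,0)$. Take a fixed nonnegative bump function $\phi_0$ on that neighborhood, and put
\[
\phi(a(y)n'(\varrho c)n(b))=C\phi_0(y,c,b),\qquad f_v=\phi*\phi^* .
\]
Since $\int\phi\asymp1$, we have $h_v(\pi)\geq|\ell(\pi(\phi)W_0)|^2/\|W_0\|^2\gg1$.

This $f_v$ comes from $\Psi_v(X)=f_v(X)\phi_1(d)/|\det X|$, where $\phi_1$ is a fixed bump function near $1$ of integral one. In the coordinates $\sm ab{\varrho c}d$ the group law depends smoothly on $\varrho\in[0,1]$. Hence $C^{-1}\Psi_v\sm ab{\varrho c}d$ lies in a bounded subset of $C_c^\infty(F_v^4)$ and is supported where $a,d$ are near $1$. Rescaling $c$ in \eqref{tate} extracts the factor $C^{1/2}\omega(\varrho)$. The remaining Tate integral is bounded on the circles. For unitary $\omega$ it is $\ll_kC(\omega)^{-k}$, by integration by parts in $a$.
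\end{proof}

\subsection{Short families}
\begin{lemma}\label{short}
Let $v=\fp$ be finite, and let $\chi$ be a unitary character of $F_v^\times$ with $c(\chi)=1$. There is $\Psi_v\in C_c^\infty(\GL_2(F_v))$ such that $h_v\geq0$, and $h_v(\pi)\gg1$ whenever $c(\pi\otimes\chi^{-1})\leq1$. For unitary $\omega$ we have $\tilde h_v(\omega)\ll1_{c(\omega)\leq1}$. On the circles, $\tilde h_v\ll p^{1+2\eps}$.
\end{lemma}
\begin{proof}
Let $J=\{X\in\GL_2(\fo_v):a+b\equiv c+d\bmod\fp\}$. This is the conjugate of $K_0(\fp)$ by $n(1)a(\varpi)$. The character $\chi(a/d)$ of $K_0(\fp)$ corresponds to $\chi_J(X)=\chi(\det X/(a+b)^2)$. Take $\Psi_v=p(p+1)\chi_J^{-1}1_J$. Then $\pi(f_v)$ is $p$ times the projection onto the $\chi_J$-eigenspace, so $h_v\geq0$.

Suppose $c(\pi\otimes\chi^{-1})\leq1$. Let $W'$ be the newvector of this twist with $W'(1)=1$, and put $W_0=(\chi\circ\det)W'\in\pi$. Then $W=n(1)a(\varpi)W_0$ lies in the eigenspace and has $\|W\|\ll1$. In
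\[
\ell(W)=\int\psi^0(y)\chi(\varpi y)W'(a(\varpi y))\,d^\times y
\]
only $v(y)=-1$ contributes, giving a Gauss sum of modulus $p^{1/2}/(p-1)$. Thus $h_v(\pi)\gg1$.

The function $\Psi_v$ depends only on $X$ modulo $\fp$, so $\tilde h_v(\omega)=0$ if $c(\omega)\geq2$. Otherwise \eqref{tate} is a sum over residue classes, in which we may scale $X$ so that $b=1-a$ and $d=1-c$. Then $\chi_J(X)=\chi(a-c)$.

If $c(\omega)=1$, the zero classes do not contribute, and
\[
\tilde h_v(\omega)=\frac{p(p+1)}{(p-1)^3}\sum_{a,c\neq0,1}\bar\chi(a-c)\,\omega\Big(\frac{(1-a)c}{a(1-c)}\Big).
\]
The substitution $x=(c-a)/a$, $y=1/(c-1)$ turns the sum into
\[
\pm\sum_{x,y\neq0,-1}\bar\chi\Big(\frac{x(y+1)}{(x+1)y}\Big)\omega(xy-1).
\]
This is the sum of Conrey--Iwaniec \cite{CI} and Petrow--Young \cite{PY2}. It is $O(p)$ for nontrivial $\chi,\omega$ over any finite field; see \cite{Xi} or \cite[Appendix A]{N}.

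If $\omega$ is unramified, the zero class has weight $1+(pX_\pm-1)/(1-X_\pm)$ relative to a nonzero class, with sign $+$ for $b,c$ and $-$ for $a,d$. Expand the product of the four weights. Since $\bar\chi(a-c)$ sums to zero in each variable, only $(a,c)=(1,0)$ and $(0,1)$ survive. Thus
\[
\tilde h_v(\omega)=\frac{p(p+1)}{(p-1)^3}\Big((pX_+-1)^2(1-X_-)^2+\chi(-1)(pX_--1)^2(1-X_+)^2\Big),
\]
and the remaining bounds follow.
\end{proof}

\subsection{Crude estimates}
\begin{lemma}\label{crude}
Let $v$ be archimedean, and let $\Psi_v$ be smooth and supported in a fixed compact subset of $M_2(F_v)\setminus\{0\}$. Split it by a smooth dyadic partition into pieces with $|\det X|\asymp2^{-j}$, and let $h^j_{v,u}$ be their weights. For $u$ in a fixed compact subset of $\operatorname{Re}u>1/3$ and every $k$, there is $k'$ with
\[
\sum_j|h^j_{v,u}(\pi)|\ll_k\|\Psi_v\|_{C^{k'}}C(\pi)^{-k}.
\]
We put $h_{v,u}=\sum_jh^j_{v,u}$.
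\end{lemma}
\begin{proof}
We use the Sobolev norms $\mathcal S_d$ of \cite[\S2]{MV}. By \cite[\S2.5, \S3.2.3]{MV}, for some fixed $d$ and all $X$ in the support we have
\[
\ell(W)\ll\mathcal S_d(W),\qquad\langle\pi(X)W,W'\rangle\ll|\det X|^{1/3}\mathcal S_d(W)\mathcal S_d(W').
\]
Here we used $1/2-7/64>1/3$. The $j$th operator is the integral of $\pi(X)|\det X|^{2u-2}$ against the $j$th piece, with respect to Lebesgue measure. That piece is supported on a set of measure $O(2^{-j})$.

Left and right derivatives along $\mathfrak{sl}_2$ annihilate $\det$. We may therefore integrate by parts without differentiating the partition. For any $d'$, the matrix coefficients of the $j$th operator are then
\[
\ll2^{-j(2\operatorname{Re}u-2/3)}\|\Psi_v\|_{C^{k'}}\mathcal S_{-d'}(W)\mathcal S_{-d'}(W').
\]
Multiply by $\ell(W')\overline{\ell(W)}$, and sum over $j$ and over $W,W'$ in a basis of $K_v$-isotypic vectors. For large $d'$ we have $\sum_W\mathcal S_{d-d'}(W)\ll C(\pi)^{-k}$ by \cite[\S2.6]{MV}, and the lemma follows.
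\end{proof}

\section{A large sieve that is uniform in the field}\label{s4}

Put
\[
Q(\fm,T)=\int_{\ff(\omega)\mid\fm,\ C_\infty(\omega)\leq T}|L(\omega,1/2)|^4\,d\omega,\qquad
Q_k(\fm)=\sum_{T=1,2,4,\dots}T^{-k}Q(\fm,T).
\]
A bound for $Q(\fm,T)$ that is polynomial in $T$ gives the corresponding bound for $Q_k(\fm)$ when $k$ is large.

\begin{proposition}\label{sieve}
For every ideal $\fm$,
\[
\sum_{\Nm\fl\leq D^{1/7}}\frac{Q(\fm\fl,T)}{\Nm\fl}\lle T^{O(1)}D^{1/2}\Nm\fm .
\]
\end{proposition}

\subsection{Counting points}
For $y\in\A^\times$ let $B(y)=\{\alpha\in F^\times:|\alpha|_v\leq|y_v|\text{ for all }v\}$. The next lemma is a form of the arithmetic Clifford theorem \cite{Gr}.

\begin{lemma}\label{clifford}
We have $\#B(y)\lle|y|^{1/2}+|y|D^{-1/2}$.
\end{lemma}
\begin{proof}
Put $y^*=1/(\partial y)$, so that $|y^*|=D/|y|$. Apply Poisson summation to a majorant whose archimedean Fourier transform is supported in the unit box. This gives
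\[
\#B(y)\ll|y|D^{-1/2}(1+\#B(y^*)).
\]
Since $B(1)$ consists of roots of unity, it follows that $\#B(1/\partial)\ll D^{1/2}$.

We may assume that $B(y)$ and $B(y^*)$ are nonempty, so $1\leq|y|\leq D$. Consider the multiplication map $B(y)\times B(y^*)\to B(1/\partial)$. If $\alpha\alpha^*=\gamma$, then the ideal of $\alpha/y$ divides that of $\gamma\partial$, whose norm is at most $D$. Given the former ideal, $\alpha$ is determined up to a unit whose archimedean absolute values lie in $[1/D,D]$. There are $O((\log2D)^n)$ such units, since each unit cube in logarithmic space contains $O(1)$ units. So the fibers have size $\lle1$, and
\[
(\#B(y))^2\ll|y|D^{-1/2}\,\#B(y)\,\#B(y^*)\lle|y|.\qedhere
\]
\end{proof}

\subsection{Passage to additive characters}
We adapt the classical use of Gauss sums in the large sieve. Let $P$ be as in \eqref{poly}. Let $\phi$ be the indicator function of a neighborhood of $1$ in $F_\infty^\times$, of radius a small multiple of $1/T$. Then $|\int\phi\,\omega|\gg T^{-n}$ when $C_\infty(\omega)\leq T$.

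For an idele $z$ put $\theta(z)=b((z_f))\phi(z_\infty)$, where $b$ is extended by zero. For $y\in[A]$ and $\xi\in\A_f/\hat\fo$ put
\[
\Theta_y(\xi)=\sum_{\alpha\in F^\times}\theta(\alpha/y)\psi^0_f(\alpha\xi/y_f),\qquad E(y)=\sum_{\alpha\in F^\times}|\theta(\alpha/y)|^2 .
\]
These vanish unless $|y|\asymp N$. Unfolding and Lemma \ref{clifford} give
\begin{equation}\label{E}
\int_{[A]}E\ll\sum|b(\fn)|^2\lle N,\qquad E(y)\lle N^{1/2}+ND^{-1/2}.
\end{equation}

Suppose $\xi$ has exact denominator $\ff=\ff(\omega)$. There are $\varphi(\ff)$ such $\xi$. Evaluating Gauss sums, we find
\[
\Big|\int_{[A]}\Theta_y(\xi)\omega^{-1}(y)\,d^\times y\Big|=\frac{\Nm\ff^{1/2}}{\varphi(\ff)}\Big|P(\omega)\int\phi\,\omega\Big|.
\]
Let $\mathcal F$ be a set of characters with $C_\infty(\omega)\leq T$. Let $\Xi$ be a finite set containing $\ff(\omega)^{-1}\hat\fo/\hat\fo$ for all $\omega\in\mathcal F$. Plancherel's formula gives
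\begin{equation}\label{additive}
\int_{\mathcal F}|P|^2\,d\omega\ll T^{2n}\int_{[A]}\sum_{\xi\in\Xi}|\Theta_y(\xi)|^2\,d^\times y .
\end{equation}

If $\Xi=\fm^{-1}\hat\fo/\hat\fo$, orthogonality bounds the inner sum by $\Nm\fm\,E(y)$ times the largest number of contributing $\alpha/y_f$ in one class modulo $\fm$. The differences of these $\alpha$ lie in $\{0\}\cup B(y')$ for some $y'$ with $|y'|\ll N/\Nm\fm$. Hence
\begin{equation}\label{single}
\int_{\ff(\omega)\mid\fm,\ C_\infty(\omega)\leq T}|P|^2\,d\omega\lle T^{2n}\big(\Nm\fm+(N\Nm\fm)^{1/2}+ND^{-1/2}\big)\sum|b(\fn)|^2 .
\end{equation}

\subsection{Proof of Proposition \ref{sieve}}
Let $m=\Nm\fm$ and $1\leq Y\leq D^{1/7}$. Let $\mathcal F$ consist of the $\omega$ with $C_\infty(\omega)\leq T$ and $\ff(\omega)\mid\fm\fl$ for some $\fl$ of norm at most $Y$. In the proposition, $\omega$ is counted with total weight $\lle1/\Nm\fl_\omega$, where $\fl_\omega=\ff(\omega)/(\ff(\omega),\fm)$. By dyadic decomposition in $\Nm\fl_\omega$, it suffices to show that
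\[
\int_{\mathcal F}|L(\omega,1/2)|^4\,d\omega\lle T^{O(1)}D^{1/2}mY .
\]
The characters $|\cdot|^{it}$ contribute $\lle T^{O(1)}D/\mathcal V$ by convexity. For the others we use \eqref{AFE} with $j=2$ and $X=(DmYT)^{1+\eps}$. It remains to prove that
\begin{equation}\label{goal}
\int_{\mathcal F}|P|^2\,d\omega\lle T^{2n}D^{-1/2}XN\qquad(N\leq X).
\end{equation}

If $N\leq Y^6$, we sum \eqref{single} over the moduli $\fm\fl$. The result is
\[
\lle T^{2n}mY\big(Y+Y^{7/2}+Y^6D^{-1/2}\big)N,
\]
which suffices because $Y^7\leq D$.

Let $N>Y^6$. We use \eqref{additive} with $\Xi$ the union of the groups $(\fm\fl)^{-1}\hat\fo/\hat\fo$. Put $\rho=(X/N)^{1/n}\geq1$. Fix a Schwartz function $\Phi\geq0$ on $F_\infty$ that is at least $1$ on the box of radius $2$ and has Fourier transform supported in the unit box. By duality and Schur's test, $\sum_\xi|\Theta_y(\xi)|^2$ is at most $E(y)$ times
\[
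\max_{\xi\in\Xi}\sum_{\xi'\in\Xi}\Big|\sum_{\alpha\in F,\ \alpha/y_f\in\hat\fo}\Phi\Big(\frac{\alpha}{\rho y_\infty}\Big)\psi_f^0\Big(\frac{\alpha(\xi-\xi')}{y_f}\Big)\Big|.
\]
By Poisson summation, the inner sum is $\ll D^{-1/2}X$ times the number of $\beta\in F$ with
\[
\beta\partial y_f\equiv\xi-\xi'\bmod\hat\fo,\qquad\|\rho\beta y_v\|\leq1\quad(v\mid\infty).
\]
The pair $(\xi,\beta)$ determines $\xi'$. So the maximum is $\ll D^{-1/2}X(1+\kappa(y))$, where $\kappa(y)$ counts the nonzero $\beta$ that occur for some $\xi,\xi'$.

For each such $\beta$ there are $\fl_1,\fl_2$ of norm at most $Y$ with the following property. If $\mu$ is a finite idele generating $\fm\fl_1\fl_2$, and $\rho$ is placed at the archimedean places, then $z=\beta y\partial\mu\rho$ has $|z_v|\leq1$ for all $v$. Moreover
\[
|z|\asymp\frac{X}{Dm\,\Nm(\fl_1\fl_2)}\geq\frac1Y .
\]
The ideles with these two properties form a set of volume $\lle Y$. Unfolding and summing over $\fl_1,\fl_2$, we get $\int_{|y|\asymp N}\kappa(y)\,d^\times y\lle Y^3$. With \eqref{E} this yields
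\[
\int_{\mathcal F}|P|^2\,d\omega\lle T^{2n}D^{-1/2}X\big(N+Y^3(N^{1/2}+ND^{-1/2})\big).
\]
Since $Y^6\leq\min(N,D)$, this proves \eqref{goal}.\qed

\section{The amplified cubic moment}\label{s5}

\subsection{The supply of ideals}
Call $x\geq1$ \emph{admissible} if $x=1$, or $x\geq D^{1/2+\eps}$, or \eqref{ZF} holds.

\begin{lemma}\label{ideals}
Let $x$ be admissible and $\mathfrak a$ a nonzero ideal. There are $\gge x$ squarefree ideals prime to $\mathfrak a$ of norm at most $x$.
\end{lemma}
\begin{proof}
We first count all ideals of norm at most $x$, with a fixed smooth weight. Mellin inversion gives a main term $\asymp\zeta_F^*(1)x$. Shifting the contour to $\operatorname{Re}s=\eps$ gives an error $\lle D^{1/2}$.

Under \eqref{ZF}, put $\beta_1=(1+\beta_0)/2$. The Borel--Carath\'eodory and three circles theorems give $\zeta_F(\beta_1+it)\ll(D(1+|t|))^\eps$, so the error is $\ll D^\eps x^{\beta_1}$. The range $x\leq D^\eps$ is trivial. In all cases there are $\gge x$ ideals.

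Write each ideal as $\fl\mathfrak s\mathfrak b^2$, with $\fl\mathfrak s$ squarefree, $\mathfrak s\mid\mathfrak a$, and $\fl$ prime to $\mathfrak a$. The number with $\Nm(\mathfrak s\mathfrak b^2)>V$ is $\lle xV^{-1/2}$. So for some $V\lle1$, at least half of the ideals have $\Nm(\mathfrak s\mathfrak b^2)\leq V$. Each $\fl$ arises from $\lle1$ of these.
\end{proof}

\subsection{The main estimate}
Let $\pi_0$ be a cuspidal or unitary Eisenstein representation, and let $\fq$ be a squarefree ideal of norm $q$. Assume that for each $\fp\mid\fq$ there is a unitary character $\chi_\fp$ with $c(\chi_\fp)=1$ and $c(\pi_{0,\fp}\otimes\chi_\fp^{-1})\leq1$. Put $R=\prod_{v\nmid\fq}C(\pi_{0,v})$. Suppose that $1\leq\Delta\leq D$ and that
\begin{equation}\label{Delta}
Q(\fm,T)\lle T^{O(1)}D^{1/2}\Nm\fm/\Delta\quad\text{for all }\fm,T .
\end{equation}
By Proposition \ref{sieve}, we may always take $\Delta=1$.

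\begin{proposition}\label{main}
For admissible $x$,
\begin{equation}\label{main1}
L(\pi_0,1/2)^3\lle D^{3/2}q\big(R/x+R^{1/2}x^2/\Delta\big).
\end{equation}
If moreover $\pi_0$ is Eisenstein and $x\leq D^{1/14}$, then
\begin{equation}\label{main2}
L(\pi_0,1/2)^3\lle D^{3/2}qR/x .
\end{equation}
\end{proposition}
\begin{proof}
Let $S$ consist of the archimedean places, the primes dividing $\fq$, and the primes at which $\pi_0$ ramifies. Then $e^{O(\#S)}\lle1$, and we can choose $\fp_0\notin S$ with $\Nm\fp_0\lle1$. We use Lemma \ref{short} at $\fp\mid\fq$, and Lemma \ref{long} with $C=C(\pi_{0,v})$ at the other places of $S$.

Put $\fm=\fq\fp_0^6$. The identity \eqref{identity}, with \eqref{circles} and Lemma \ref{hecke}, gives for any fixed $k$
\begin{equation}\label{twisted}
M(\fl)\lle\Nm\fl^{-1/2}\big(D^{3/2}qR+DR^{1/2}Q_k(\fm\fl)\big).
\end{equation}

Let $\mathcal L$ be a set of ideals prime to $S$ and $\fp_0$, of norm at most $y$. Let $\mathcal A(\pi)=\sum_{\fl\in\mathcal L}x_\fl\lambda_\pi(\fl)$ with $|x_\fl|\leq1$. By the Hecke relations and \eqref{twisted},
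\begin{equation}\label{amplified}
\int L^{(S)}(\pi,1/2)^3|\mathcal A(\pi)|^2h(\pi)\,d\pi\lle D^{3/2}qR\,\#\mathcal L+DR^{1/2}\Sigma,
\end{equation}
where
\[
\Sigma=\sum_{\fl_1,\fl_2\in\mathcal L}\ \sum_{\fe\mid(\fl_1,\fl_2)}\frac{Q_k(\fm\fl)}{\Nm\fl^{1/2}},\qquad\fl=\fl_1\fl_2\fe^{-2}.
\]
For the first term we used Cauchy--Schwarz and the divisor bound in the form
\[
\sum_\fe\Big(\sum_{\fl_1\in\mathcal L,\ \fe\mid\fl_1}\Nm(\fl_1/\fe)^{-1/2}\Big)^2\lle\#\mathcal L .
\]
The integrand in \eqref{amplified} is nonnegative.

We have two bounds for $\Sigma$:
\begin{equation}\label{Sigma}
\Sigma\lle(\#\mathcal L)^2D^{1/2}qy/\Delta,\qquad\text{and}\qquad\Sigma\lle D^{1/2}qy\quad\text{if }y\leq D^{1/14}.
\end{equation}
The first follows from \eqref{Delta}. For the second, each $\fl$ arises from $\lle y\Nm\fl^{-1/2}$ triples $(\fl_1,\fl_2,\fe)$, and Proposition \ref{sieve} applies because $\Nm\fl\leq y^2\leq D^{1/7}$.

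Let $\mathcal L_0$ be the set of squarefree ideals of norm at most $x$ that are prime to $S$ and $\fp_0$. By Lemma \ref{ideals}, $\#\mathcal L_0\gge x$.

\emph{The cuspidal case.} Since $\lambda_{\pi_0}(\fp)^2-\lambda_{\pi_0}(\fp^2)=1$, we can choose $j(\fp)\in\{1,2\}$ with $|\lambda_{\pi_0}(\fp^{j(\fp)})|\geq1/2$. Take
\[
\mathcal L=\Big\{\prod_{\fp\mid\fl}\fp^{j(\fp)}:\fl\in\mathcal L_0\Big\},\qquad y=x^2,
\]
and choose signs so that $\mathcal A(\pi_0)\gge\#\mathcal L$. Keeping only $\pi_0$ in \eqref{amplified} and using the first bound of \eqref{Sigma}, we obtain \eqref{main1}.

\emph{The Eisenstein case.} Let $\pi_0=\mathcal I(\eta)$, so that $L(\pi_0,1/2)=|L(\eta,1/2)|^2$. Take $\mathcal L=\mathcal L_0$ and $y=x$. Let $\mathcal M\geq1$ be the right side of \eqref{main1} or \eqref{main2}. By \eqref{Sigma}, the right side of \eqref{amplified} is $\lle(\#\mathcal L)^2\mathcal M$.

Write $\mathcal A(s)$ for the entire function $\mathcal A(\mathcal I(\eta|\cdot|^s))$. If $\eta^2=|\cdot|^{-2it_0}$ for some real $t_0$, put
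\[
e(s)=\frac{(s-it_0)^2(s-it_0-1/2)^6}{(s-it_0+1)^8},
\]
and otherwise put $e(s)=1$. Then $e(it)\lle|L(\eta^2,1+2it)|^{-2}$. Multiplying the archimedean parameters $C$ by $T^{O(1)}$ makes \eqref{amplified} cover $\mathcal I(\eta|\cdot|^{it})$ for all $|t|\leq T$. Thus
\begin{equation}\label{eis}
\int_{-T}^T|L(\eta,1/2+it)^6\mathcal A(it)^2e(it)|\,dt\lle T^{O(1)}(\#\mathcal L)^2\mathcal M .
\end{equation}

Let $s_0=\eps+i\tau$. The Hecke eigenvalue of $\mathcal I(\eta|\cdot|^{s_0})$ at $\fp$ has modulus at least $p^\eps-p^{-\eps}\geq\eps$. We may therefore choose the $x_\fl$ so that $\mathcal A(s_0)\gge\#\mathcal L$. The function
\[
L(\eta,1/2+s)^6\mathcal A(s)^2x^{-2s}e(s)\exp((s-s_0)^2)
\]
is holomorphic for $0\leq\operatorname{Re}s\leq1$. Its integral in absolute value over $\operatorname{Re}s=1$ is $\lle(\#\mathcal L)^2$. Cauchy's formula and \eqref{eis} give
\[
L(\eta,1/2+\eps+i\tau)^6\lle(1+|\tau|)^{O(1)}\mathcal M .
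\]
The functional equation gives the same bound at $1/2-\eps+i\tau$. The Phragm\'en--Lindel\"of principle completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{pf1}
Take $\pi_0=\sigma\otimes\chi$. Let $\fq$ be the product of the odd primes at which $\chi$ ramifies and $c(\sigma_\fp)\leq1$. Since $\sigma$ has trivial central character, we have $c(\sigma_\fp\otimes\chi_\fp)\leq\max(c(\sigma_\fp),2c(\chi_\fp))$. Hence $C(\pi_{0,\fp})\leq C(\sigma_\fp)$ at the remaining odd primes. At places dividing $2\infty$, the conductor of $\chi_v$ is bounded in terms of $n$. So $q\leq C(\chi)$ and $R\ll C(\sigma)$.

Apply \eqref{main1} with $\Delta=1$. Take $x=1$ if $R\leq D^2$, and $x=R^{1/6}+D^{1/2+\eps}$ otherwise. In the latter case $R^{1/2}D\leq R^{5/6}D^{1/3}$. In both cases we get
\[
L(\sigma\otimes\chi,1/2)^3\lle D^{3/2}qR^{5/6}\min(D^2,R)^{1/6},
\]
as required.\qed

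\subsection{Proof of Theorem \ref{thm3}}
Take $\pi_0=\mathcal I(\eta)$, and $\chi_\fp=\eta_\fp$ at the primes with $c(\eta_\fp)=1$. Then $R\asymp r^2$. Apply \eqref{main2} with $x=1$, or with $x=D^{1/14}$ under \eqref{ZF}. Note that $(3/2-1/14)/6=5/21$.\qed

\section{A saving in the fourth moment}\label{s6}

We now prove \eqref{Delta} with $\Delta$ a power of $D$. We may assume that $D$ is large, so $n\geq2$. Write $m=\Nm\fm$.

\subsection{Small moduli}
\begin{lemma}\label{small}
If \eqref{ZF} holds, then $Q(\fm,T)\lle(mT)^{O(1)}D^{1/2-1/(42n)}$.
\end{lemma}
\begin{proof}
Put $U=mT$ and $V=D^{(n-1)/(42n)}$. All integrals below are over the domain of $Q(\fm,T)$. On that domain, Theorem \ref{thm3} gives
\begin{equation}\label{sup}
L(\omega,1/2)\lle U^{1/3}D^{5/21}.
\end{equation}
This suffices for the characters $|\cdot|^{it}$, whose measure is $\lle TD^{-1/2}$. By \eqref{AFE} with $j=1$, it remains to bound $N^{-1}\int|L(\omega,1/2)P(\omega)|^2\,d\omega$ for $N\leq(DU)^{1/2+\eps}$.

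Let $\nu(\fn)$ be the number of $\gamma\in\fn^{-1}$ with $\|\gamma\|_v\leq2$ at all archimedean places. Write $P=P_1+P_2$, where $P_1$ contains the terms with $\nu(\fn)\leq UV$.

For $P_1$, each sum $\Theta_y(\xi)$ has at most $UV$ nonzero terms, because their ratios to any one of them are counted by some such $\nu(\fn)$. By \eqref{additive} and Cauchy--Schwarz, $\int|P_1|^2\lle U^{O(1)}VN$. By \eqref{sup}, the contribution of $P_1$ is $\lle U^{O(1)}D^{10/21}V$, which is the required bound.

We claim that $P_2$ has $\lle NV^{-1/(n-1)}$ terms. Consider those with $V'<\nu(\fn)\leq2V'$, where $V'\geq UV$. The lattice $\fn^{-1}$ has covolume $\asymp D^{1/2}/N$. If $\lambda_1\ll1$ is its first minimum, Minkowski's second theorem gives
\[
\nu(\fn)\ll ND^{-1/2}+\lambda_1^{-(n-1)} .
\]
The first term is much smaller than $V'$. Hence there is a nonzero $\gamma\in\fn^{-1}$ with $\|\gamma\|_v\ll V'^{-1/(n-1)}$ for all $v\mid\infty$.

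Associate to $\fn$ the integral ideal $\gamma\fn$, of norm $\ll NV'^{-n/(n-1)}$, and the dyadic intervals containing the numbers $\|\gamma\|_v$. There are $\lle NV'^{-n/(n-1)}$ possibilities for these data. If $\fn$ and $\fn'$ have the same data, then $\fn'=(\gamma/\gamma')\fn$, and $\gamma/\gamma'$ is counted by $\nu(\fn)$. So each possibility occurs at most $2V'$ times. Summing over dyadic $V'$ proves the claim.

The polynomial $P_2^2$ has length $\lle DU$ and coefficients $\lle1$, of which $\lle N^2V^{-2/(n-1)}$ are nonzero. By \eqref{single},
\[
N^{-2}\int|P_2|^4\,d\omega\lle U^{O(1)}D^{1/2}V^{-2/(n-1)} .
\]
By Cauchy--Schwarz and Proposition \ref{sieve}, the contribution of $P_2$ is $\lle U^{O(1)}D^{1/2}V^{-1/(n-1)}$. This is again the required bound.
\end{proof}

\subsection{Large moduli}
\begin{lemma}\label{large}
For every $F$, we have $Q(\fm,T)\lle T^{O(1)}D^{1/2}m\big(m^{-25/64}+D^{-1/(42n)}\big)$.
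\end{lemma}
\begin{proof}
Let $S$ be the set of archimedean places and let $\fp_0\nmid\fm$. We apply Proposition \ref{basic} with $\fl=\fm$ and data of the second kind,
\[
\Psi_v\sm abcd=\phi(a)\phi(b)\phi(c)\phi(d),
\]
where $\phi\geq0$ is a bump function at $1$ of width a small multiple of $1/T$. For unitary $\omega$ we have $\tilde h_v(\omega)=|\int\phi\,\omega|\cdot|^{1/2}|^4$. Thus $\tilde h\geq0$. Moreover $\tilde h(\omega)\gg T^{-O(1)}$ if $C_\infty(\omega)\leq T$, and $\tilde h(\omega)\ll_kT^{O_k(1)}C_\infty(\omega)^{-k}$ in general.

By \eqref{twisted} with $\fq=\fl=\fo$ and Proposition \ref{sieve}, the integral of $L(\pi,1/2)^3\,d\pi$ over $C(\pi)\leq R$ is $\lle D^{3/2}R^{O(1)}$. Lemma \ref{crude} and the nonnegativity of the central values now give
\[
M(\fm)\lle T^{O(1)}D^{3/2}m^{7/64}.
\]
The residues in \eqref{identity} contribute $\lle T^{O(1)}D^{1/2}$.

In $\int Z(\omega)\,d\omega$, we bound the term $j=0$ from below and the other terms from above, using Lemma \ref{hecke} and \eqref{cj}. After multiplying by $m^{1/2}$, we find
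\[
Q(\fm,T)\lle T^{O(1)}\Big(D^{1/2}m^{39/64}+\sum_{j=1}^6\frac{Q_k(\fm\fp_0^j)}{\Nm\fp_0^j}\Big).
\]

Put $x=D^{1/(42n)}$. Choose one prime $\fp_0$ above each rational prime up to $x$ that does not divide $m$. Then $\Nm\fp_0^6\leq D^{1/7}$. If at least half of the rational primes up to $x$ are used, we average over $\fp_0$ and conclude by Proposition \ref{sieve}. Otherwise $x\ll m^\eps$, and the lemma follows directly from that proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Choose $\delta_0=\delta_0(n)>0$ small. Use Lemma \ref{small} for $m\leq D^{\delta_0}$ and Lemma \ref{large} for $m>D^{\delta_0}$. This gives \eqref{Delta} with $\Delta=D^{\delta_1}$ for some $\delta_1=\delta_1(n)>0$. With $\pi_0$ and $\fq$ as in \S\ref{pf1}, take $x=R^{1/6}\Delta^{1/3}$ in \eqref{main1}. We obtain
\[
L(\sigma\otimes\chi,1/2)^3\lle D^{3/2-\delta_1/3}qR^{5/6},
\]
and the theorem follows with $\delta=\delta_1/10$.\qed

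\section{Proof of the basic identity}\label{s7}

In the convergence arguments of this section, constants may depend on all the data. We treat data of the second kind in \S\ref{cont}.

\subsection{Test functions}
Put $s=2u-1/2$. For $\fp\notin S\cup\{\fp_0\}$ let $\Psi_\fp=\Psi_{\fp,j}$ with $j=v_\fp(\fl)$. Let $\mathsf T_\fn$ be the Hecke operator with eigenvalue $\Nm\fn^{1/2}\lambda_\pi(\fn)$. Then \eqref{fh} gives
\[
f_{\fp,u}=\sum_{i\leq j}p^{i-j/2}\sum_{k\geq i}p^{-2uk}\mathsf T_{\fp^k}.
\]
For large $\operatorname{Re}u$, the eigenvalue of this operator is
\begin{equation}\label{eigen}
L_\fp(\pi,s)\sum_{i=0}^jp^{i-j/2-is}\big(\lambda_\pi(\fp^i)-p^{-s}\lambda_\pi(\fp^{i-1})\big).
\end{equation}
At $s=1/2$ the sum telescopes to $\lambda_\pi(\fp^j)$.

Now work at $\fp_0$, of norm $p$. Let $\tau$ denote right convolution by $\mathsf T=\mathsf T_{\fp_0}$, and $\alpha$ left convolution by the point mass at $a(\varpi)$. These operators commute. Put
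\[
\kappa=p^{-2}(\tau-p\alpha-\alpha^{-1})(\tau-\alpha-p\alpha^{-1})1_{K_{\fp_0}},\qquad
f_{\fp_0,u}=\kappa*(1-p^{s-3/2}\mathsf T+p^{2s-2})*\kappa^* .
\]
If a function $\Phi$ on the tree $G/K$ is left invariant under all $n(b)$, then its sum over the neighbors of $g$ is $p\Phi(a(\varpi)g)+\Phi(a(\varpi^{-1})g)$. For $n'(c)$ the two coefficients are exchanged. Therefore
\begin{equation}\label{kill}
\int\kappa(n(b)g)\,db=\int\kappa(n'(c)g)\,dc=0\quad\text{for all }g .
\end{equation}
For a spherical vector $W$ we have $\ell(\pi(\kappa)W)=L_{\fp_0}(\pi,1/2)^{-2}\ell(W)$. The middle factor of $f_{\fp_0,u}$ acts by $L_{\fp_0}(\pi,1-s)^{-1}$.

Define $\Psi_{\fp_0}(X)=f_{\fp_0,u}(X)|\det X|^{-2u}$ on primitive integral matrices of nonzero determinant, and zero elsewhere. This lies in $C_c^\infty(\GL_2(F_{\fp_0}))$, is entire in $u$, and satisfies \eqref{fh}. Put $\Psi=\otimes_v\Psi_v$. We can write
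\[
\otimes_vf_{v,u}=\sum_\fn b_\fn\Nm\fn^{-2u}f_\fn .
\]
Here the $b_\fn$ are bounded, and $f_\fn\in C_c^\infty(G(\A))$ has component $\mathsf T_\fn$ outside $S\cup\{\fp_0\}$. With $\mathcal K_f(x,y)=\sum_{\xi\in G(F)}f(a(x)^{-1}\xi a(y))$, we evaluate
\[
I(u)=\sum_\fn b_\fn\Nm\fn^{-2u}\int_{[A]^2}\mathcal K_{f_\fn}(x,y)\,d^\times x\,d^\times y
\]
in two ways for large $\operatorname{Re}u$.

\subsection{The spectral side}
By the Dixmier--Malliavin theorem, $f_\fn$ is a finite sum of functions $f_1*f_2^*$ in which each $f_i$ satisfies \eqref{kill} at $\fp_0$. For large $|x|$, only upper triangular $\xi$, with finitely many diagonal parts, contribute to $\mathcal K_{f_i*f_i^*}(x,x)$. By Poisson summation and \eqref{kill}, this function decays faster than any power of $|x|$. Lower triangular matrices give the same conclusion as $|x|\to0$.

By Cauchy--Schwarz, the spectral expansion of $\mathcal K_{f_\fn}$ is therefore absolutely integrable over $[A]^2$. By \eqref{kill}, the one-dimensional representations do not contribute, and the Eisenstein series that occur have vanishing constant term at $a(x)$. So each form that occurs satisfies $\varphi(a(x))=\sum_{\gamma\in F^\times}W(a(\gamma\partial x))$, where $W$ is its $\psi^0$-Whittaker function. Normalize $W=\otimes W_v$ by $W_v(1)=1$ outside $S'=S\cup\{\fp_0\}$. Unfolding the Mellin transform and continuing it analytically gives
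\[
\int_{[A]}\varphi=L^{(S')}(\pi,1/2)\prod_{v\in S'}\ell(W_v).
\]

We next determine the power of $D$ in the spectral measure. The spherical Eisenstein series with leading term $|y|^w$ has residue $\asymp D^{-1/2}\zeta_F^*(1)$ at $w=1$. For cuspidal $\varphi$, its integral against $|\varphi|^2$ unfolds to
\[
\vol(\A/F)D^{w-1}\int_{\A^\times\times K}|W(a(y)k)|^2|y|^{w-1}\,d^\times y\,dk .
\]
Taking residues gives
\[
\|\varphi\|^2=e^{O(\#S)}D\,L^{(S')}(\ad\pi,1)\prod_{v\in S'}\|W_v\|^2 .
\]

For sections normalized in $L^2(K)$, the continuous spectrum has measure $\asymp\vol(\A/F)^{-1}d\eta\asymp D^{-1}\zeta_F^*(1)^{-1}dt$. In the Whittaker function of an Eisenstein series, the factor $\vol(\A/F)^{-1}$ is cancelled by the factor $D^{1/2}$ from conjugation by $a(\partial)$. What remains is the product of the local Jacquet integrals. These equal $L_v(\eta^2,1)^{-1}$ at the identity for $v\notin S'$, and are isometries up to bounded constants.

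The two computations define the measure $D^{-1}d\pi$, with $d\pi$ as in Proposition \ref{basic}. We obtain
\begin{equation}\label{spec}
I(u)=D^{-1}\int\frac{L^{(S)}(\pi,1/2)^2\,L^{(S)}(\pi,s)\,\lambda_{\pi,s}(\fl)}{L_{\fp_0}(\pi,1/2)^4L_{\fp_0}(\pi,s)L_{\fp_0}(\pi,1-s)}\prod_{v\in S}h_{v,u}(\pi)\,d\pi,
\end{equation}
where $\lambda_{\pi,s}(\fl)$ is the product of the finite sums in \eqref{eigen}.

The only poles of $L^{(S)}(\pi,s)$ occur for $\pi=\mathcal I(|\cdot|^{it})$ at $s=1\pm it$. They are cancelled by $L_{\fp_0}(\pi,1-s)^{-1}$. The $L$-values and the measure $d\pi$ grow polynomially in $C(\pi)$. The finite conductor is bounded, and the archimedean weights decay rapidly by Lemma \ref{crude}. So \eqref{spec} is holomorphic for $\operatorname{Re}u>1/3$, and $I(1/2)=D^{-1}M(\fl)$.

\subsection{The geometric side}
Let $Z_u(\omega)$ be the global Tate integral of $\Psi$ against $\omega(bc/ad)|abcd|^u$. Split $\mathcal K_{f_\fn}$ according as $\xi$ has $abcd\neq0$, $bc=0$ or $ad=0$. By the product formula, terms with $ad\neq0$ are supported on $|x|\asymp|y|$, and terms with $bc\neq0$ on $|xy|\asymp1$. The three parts thus overlap only on a compact set, and each is integrable.

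\emph{Terms with $abcd\neq0$.} The double cosets are represented by $\xi_t=\sm1t11$ with $t\in F\setminus\{0,1\}$, and the stabilizers are trivial. The map $(z,x,y,t)\mapsto z\,a(x)^{-1}\xi_ta(y)$ is an automorphism of $(\A^\times)^4$, with $t=bc/ad$. Let $\mathcal O(t)$ be the integral of $\Psi\,|abcd|^u$ over $z,x,y$.

For $t\in F\setminus\{0,1\}$, the product formula gives $|abcd|=|\det|^2$, so $\mathcal O(t)$ is the contribution of $\xi_t$ to $I(u)$. Also $\mathcal O(1)=0$, because $\Psi_{\fp_0}$ vanishes on singular matrices. Fourier inversion on $[A]$ shows that these terms contribute
\[
\sum_{t\in F^\times}\mathcal O(t)=\int Z_u(\omega)\,d\omega .
\]

\emph{Terms with $bc=0$.} Put $\Phi^+(b)=\int f_\fn(n(b)a(y))\,d^\times y$ and $\Phi^-(c)=\int f_\fn(n'(c)a(y))\,d^\times y$. These lie in $C_c^\infty(\A)$, agree at $0$, and have integral zero by \eqref{kill}. Integration over $y$ leaves
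\[
\int_{[A]}\Big(\Phi^+(0)+\sum_{b\in F^\times}\Phi^+(b/x)+\sum_{c\in F^\times}\Phi^-(cx)\Big)d^\times x .
\]
Insert $|x|^w$, and split the constant term at $|x|=1$ between the two sums. The resulting polar terms cancel. The integral is thus the value at $w=0$ of the sum of the continued Tate integrals $\int\Phi^+|\cdot|^{-w}$ and $\int\Phi^-|\cdot|^w$.

These integrals depend on $\fn$ through Dirichlet polynomials of size $\Nm\fn^{O(1)}$, so we may sum over $\fn$. The result is the value at $w=0$ of
\begin{equation}\label{unip}
\int\Psi\sm ab0d|a|^{2u}|b|^{-w}|d|^{2u+w}+\int\Psi\sm a0cd|a|^{2u-w}|c|^w|d|^{2u}.
\end{equation}
Near $s_2=s_3=0$, write
\[
\int\Psi\sm abcd|a|^{s_1}|b|^{s_2}|c|^{s_3}|d|^{s_4}=\frac{\Gamma(s_1,s_2,s_3,s_4)}{s_2s_3}
\]
with $\Gamma$ holomorphic, and let $\Gamma_i$ denote its partial derivatives at $(2u,0,0,2u)$. A Tate integral $\int\Phi|\cdot|^w$ has residue $-\mathcal V\Phi(0)$ at $w=0$. Hence \eqref{unip} equals
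\[
\frac{\Gamma(2u,-w,0,2u+w)-\Gamma(2u-w,0,w,2u)}{\mathcal Vw}.
\]
Its value at $w=0$ is
\[
\mathcal V^{-1}(\Gamma_1-\Gamma_2-\Gamma_3+\Gamma_4)=-\mathcal V^{-1}\res_{z=-u}Z_u(|\cdot|^z).
\]

\emph{Terms with $ad=0$.} Exchanging the two columns replaces $z$ by $-z$. These terms therefore contribute $\mathcal V^{-1}\res_{z=u}Z_u(|\cdot|^z)$.

\subsection{Continuation to the central point}\label{cont}
For data of the second kind, we apply the preceding computation to each dyadic piece of Lemma \ref{crude}. There are no terms with $abcd=0$. For large $\operatorname{Re}u$, the sum over the pieces converges absolutely both in \eqref{spec} and in $\sum_t\mathcal O(t)$. So the same formulas hold.

The only poles of $Z_u(\omega)$ are at $\omega=|\cdot|^z$ with $z=\pm u$ or $z=\pm(1-u)$. Continue $u$ to $1/2$ through the upper half-plane. The poles $\pm(1-u)$ cross the line of integration, and for $\operatorname{Re}u<1$ we get
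\[
I(u)=\int Z_u(\omega)\,d\omega+\mathcal V^{-1}\Big(\res_{z=u}+\res_{z=1-u}-\res_{z=-u}-\res_{z=u-1}\Big)Z_u(|\cdot|^z).
\]
As $u\to1/2$ the poles merge in pairs. This gives \eqref{identity} with $Z_{1/2}$ in place of $Z$.

It remains to identify the local factor at $\fp_0$. For unitary $\omega$, the integral \eqref{tate} converges absolutely and equals
\[
\int f_v(a(x)^{-1}\xi_ta(y))\,\omega(t)\frac{|t|^{1/2}}{|1-t|}\,d^\times x\,d^\times y\,d^\times t .
\]
It is unchanged by translating $f_v$ on either side by a diagonal matrix. We may thus replace $\alpha$ by $1$, which replaces $f_{\fp_0}$ by $(1-\mathsf T/p+1/p)^5$. By \eqref{cj} and the Hecke relations underlying \eqref{eigen}, this is the function attached to $\sum_jc_j\Psi_{\fp_0,j}$. Hence $Z_{1/2}=Z$, and Proposition \ref{basic} follows.\qed

\end{document}
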